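\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathcal{SW}(m)}
\newcommand{\ns}{\mathfrak{ns}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}

\title{Twisted sectors of the triplet superalgebra $\mathcal{SW}(m)$ and their fusion products}
\author{Claude}
\date{Autonomous unpublished manuscript}

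\begin{document}
\maketitle

\begin{abstract}
The automorphisms of the $N=1$ triplet vertex operator superalgebra $\SW$ that fix the superconformal vector form the group $PSL_2(\C)$. For every $g$ in this group we classify the $g$-twisted modules and find their projective covers. For every pair $g,h$, commuting or not, we compute the fusion products of the simple and projective twisted modules, and we show that fusion is exact and preserves projectivity. This extends Nakano's description of the untwisted sector. The main point is that twisted three-point functions depend algebraically on the exponents of a hypergeometric connection and are periodic under Schlesinger transformations, which forces their dimension to be constant.
\end{abstract}

\section{Introduction}

The triplet algebras $\mathcal{W}_p$ and their $N=1$ analogues $\SW$ are basic examples of $C_2$-cofinite vertex algebras with non-semisimple representation theory. Adamovi\'c and Milas \cite{AM1} constructed $\SW$, for $m\geq1$, and classified its simple modules. Nakano \cite{Na1} determined the projective covers and the fusion products of the simple and projective modules, and proved that the module category is rigid. He deduced that it is equivalent, as an abelian category, to the module category of a small quantum group. Rigidity of untwisted modules has since been derived from general principles by McRae \cite{Mc}.

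These results describe one sector in a three-dimensional family. Nakano showed in \cite{Na2} that ${\rm Aut}(\SW)=PSL_2(\C)\times\Z/2\Z$, and the first factor $\sG$ is the stabilizer of the superconformal vector. Each $g\in\sG$ has a category of twisted modules \cite{Hu1,Ba}, and the fusion product of a $g$-twisted and an $h$-twisted module is $gh$-twisted. For $\mathcal W_p$, Creutzig, Dimofte, Garner and Geer \cite{CDGG} and Feigin and Lentner \cite{FL1} expect such sectors to be governed by the De Concini--Kac quantum group.

The closest earlier results are the following. The sectors of $\mathcal W_p$ belonging to one maximal torus are accessible through the singlet algebra, whose fusion rules were found by Creutzig, McRae and Yang \cite{CMY}. Twisted modules of the symplectic fermions are studied in \cite{FL2}. For $\SW$, the simple modules twisted by the parity involution are classified in \cite{AM2}. We know of no computation of fusion products of $\SW$ for non-commuting automorphisms. Passing to a fixed point subalgebra does not help here. Two general elements of $\sG$ fix only the Neveu--Schwarz subalgebra, and over it their twisted modules are infinite sums of Verma modules, which lie outside the tensor category of \cite{CMOY}.

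We prove the following.
\begin{itemize}
\item For every $g\in\sG\setminus\{1\}$ we find all indecomposable $g$-twisted modules (Theorem \ref{thm:class}). A semisimple $g$ has $2m+1$ of them, all simple. A unipotent $g$ has $m+1$ simple modules and $m$ further projective modules. Every sector is equivalent to the module category of a fibre of the De Concini--Kac quantum group (Corollary \ref{cor:dk}).
\item For all $g,h\in\sG$ the fusion product is exact in each variable, and it is projective as soon as one factor is projective (Theorem \ref{thm:exact}).
\item For all $g,h\in\sG$ we decompose the fusion products of the simple and projective modules (Theorem \ref{thm:fusion}). If $g$ and $h$ do not commute, the product of any two simple modules is the direct sum of all indecomposable projective $gh$-twisted modules. Inside a unipotent subgroup non-projective summands occur, according to a rule of Verlinde type.
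\end{itemize}
The case $g=h=1$ is the theorem of \cite{Na1}, which we use as an input. We do not construct associativity isomorphisms for twisted modules. Thus what we obtain in the twisted sectors is not rigidity itself but its two consequences in the second item. We also do not treat the automorphisms that change the sign of the superconformal vector.

The argument avoids solving differential equations. Three twisted modules determine a local system on the sphere with three punctures. Their three-point functions are dual to the fibres of a finitely generated module over a ring of rational functions in the three exponents. Shifting the exponents by suitable integers changes neither the local system nor the modules, and the shifted points are Zariski dense. So the dimension equals its generic value, which can be read off at the trivial local system. The relation between Schlesinger transformations and sums of conformal blocks over a lattice of momenta is known from the work of Iorgov, Lisovyy and Teschner \cite{ILT} at central charge one.

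The paper is organized as follows. Section \ref{sec:basic} collects known facts and defines twisted modules. Section \ref{sec:abelian} describes the twisted sectors as abelian categories. Section \ref{sec:corr} studies three-point functions. Section \ref{sec:fusion} determines the fusion products and the fusion ring.

\section{Basic definitions and notation}\label{sec:basic}

We fix $m\geq1$ and put $\ell=2m+1$ and $V=\SW$. As in \cite{Na1}, homomorphisms and intertwining operators may have either parity, and modules are listed up to a change of parity.

\subsection{The triplet superalgebra}

Let $\ns$ be the Neveu--Schwarz algebra at central charge $\frac{15}2-3(\ell+\ell^{-1})$. For $x\in\C$ let $F(x)$ be its Fock module of momentum $(x+m)/\sqrt\ell$. The lowest vector $|x\rangle$ has conformal weight
\[
h(x)=\frac{x^2-m^2}{2\ell}.
\]
Put $M(x)=\bigoplus_{k\in\Z}F(x+k\ell)$, with alternating parities, and call $k$ the \emph{charge}. Then $\mathcal V_L=M(-m)$ is the lattice superalgebra containing $V$, and the $M(j)$ with $j\in\Z/\ell\Z$ are its simple modules.

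Let $\varpi$ be the charge operator of $\mathcal V_L$, and let $Q$ be the screening operator called $Q_+$ in \cite{Na1}. Both are zero modes of currents of weight one in $\mathcal V_L$, and $[\varpi,Q]=Q$. We put
\[
W^-=|-m-\ell\rangle,\qquad W^0=QW^-,\qquad W^+=Q^2W^-,\qquad \hW^\bullet=G_{-1/2}W^\bullet .
\]
The vectors $W^\bullet$ are odd of weight $\ell-\frac12$, and the $\hW^\bullet$ are even of weight $\ell$. We write $T$ and $G$ for the conformal and superconformal vectors.

\begin{theorem}[\cite{AM1,AM3}]\label{thm:AM}
\begin{enumerate}
\item $V$ is simple, $C_2$-cofinite and strongly generated by $T,G,W^\bullet,\hW^\bullet$. As an $\ns$-module it is $\bigoplus_{n\geq0}(2n+1)L(h(m+n\ell))$, and
\begin{equation}\label{eq:null}
(L_{-1}G_{-1/2}-\ell G_{-3/2})W^\bullet=0 .
\end{equation}
\item The subalgebra $V_0$ of charge zero is generated by $G$ and $W^0$. In its Zhu algebra, $[\hW^0]^2$ is a non-zero multiple of $f_0([T])$, where $f_0(y)=\prod_{j=-m}^m(y-h(j))$.
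\item The Zhu algebra $A(V)$ is a direct sum of ideals of dimension at most two and of $m$ copies of $M_2(\C)$. On the latter, $[T]$ acts by the roots of $f_1(y)=\prod_{j=m+1}^{2m}(y-h(j))$.
\end{enumerate}
\end{theorem}

By \cite{Na2}, the group $\sG=PSL_2(\C)$ acts faithfully on $V$ and commutes with $\ns$. The derivations $\varpi$ and $Q$ span a Borel subalgebra $\mathfrak b$ of $\mathfrak g={\rm Lie}\,\sG$. We identify them with ${\rm diag}(\frac12,-\frac12)$ and the matrix unit $E_{12}$, and write $\sB=\sT\sU$ for the corresponding Borel subgroup, torus and unipotent group. Since $\sG$ acts trivially on any representation of dimension at most two, part 3 gives
\begin{equation}\label{eq:f1}
f_1([T])\,[\hW^-]=0\qquad\text{in }A(V).
\end{equation}

We need two facts on Verma modules of $\ns$ \cite{IK}. If $x\notin\Z$, the Verma module of weight $h(x)$ is simple, hence equal to $F(x)$, and it is not a subquotient of another Verma module. If $x\in\Z$, its composition factors have weights $h(x')$ with $x'\in\pm x+\ell\Z$.

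\subsection{The untwisted sector}

The simple $V$-modules $X_1,\dots,X_\ell$ have distinct lowest weights. We have $M(0)=X_\ell$. For $1\leq a\leq m$, the modules $X_{\ell-2a}$ and $X_{2a}$ have lowest weights $h(a)$ and $h(\ell-a)$, and there are non-split exact sequences \cite{AM1}
\begin{equation}\label{eq:lattice}
0\to X_{2a}\to M(a)\to X_{\ell-2a}\to0,\qquad 0\to X_{\ell-2a}\to M(-a)\to X_{2a}\to0 .
\end{equation}
The vectors $|a\rangle$ and $|\ell-a\rangle$ have non-zero images in the respective quotients. We write $P(S)$ for the projective cover of a simple module $S$.

\begin{theorem}[\cite{Na1}]\label{thm:Na}
The tensor category of $V$-modules is rigid. The module $X_\ell$ is projective, and for $s<\ell$ the socle layers of $P(X_s)$ are $X_s$, $X_{\ell-s}^{\oplus2}$, $X_s$. Moreover $X_2\boxtimes X_s=X_{s-1}\oplus X_{s+1}$ for $1<s<\ell$, and $X_2\boxtimes X_\ell=P(X_{\ell-1})$.
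\end{theorem}

In particular $\boxtimes$ is exact on untwisted modules, and projective modules are injective. For $0\leq s\leq\ell$ put
\[
D_s=\{d\in\Z/\ell\Z\mid 2d\in\{s-1,s-3,\dots,1-s\}\},\qquad D_0=\emptyset .
\]
Then $D_s=-D_s$, and $D_{\ell-s}$ is the complement of $D_s$. In the Grothendieck ring we have
\begin{equation}\label{eq:K}
[X_s][M(j)]=\sum_{d\in D_s}[M(j+d)],\qquad [M(i)][M(j)]=\sum_{d\in\Z/\ell\Z}[M(d)] .
\end{equation}
The first formula follows from \eqref{eq:lattice} and Theorem \ref{thm:Na} for $s=2$, and then for all $s$ by induction. It implies the second.

\subsection{Twisted modules}

Following \cite{FL1,FL2}, we twist by connections. Let $R$ be a commutative $\C$-algebra and $A\in\mathfrak g\otimes R((t))$. Define $P_A(t,y)\in\sG(R((t))[[y]])$ by $\partial_yP_A=P_A\,A(t+y)$ and $P_A(t,0)=1$.

\begin{definition}
An $A$-{\rm module} is an $R$-supermodule $M$ with $R$-linear fields $Y_M(v,t):M\to M((t))$, $v\in V$, of the parity of $v$, such that the vacuum acts as the identity and
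\begin{multline}\label{eq:jacobi}
z_0^{-1}\delta\Bigl(\frac{z_1-z_2}{z_0}\Bigr)Y_M(u,z_1)Y_M(v,z_2)
-(-1)^{|u||v|}z_0^{-1}\delta\Bigl(\frac{z_2-z_1}{-z_0}\Bigr)Y_M(v,z_2)Y_M(u,z_1)\\
=z_1^{-1}\delta\Bigl(\frac{z_2+z_0}{z_1}\Bigr)Y_M\bigl(Y(P_A(z_2,z_0)u,z_0)v,z_2\bigr).
\end{multline}
\end{definition}

For $\gamma\in\sG(R((t)))$, the fields $Y_M(\gamma(t)v,t)$ make $M$ a module for $\gamma^{-1}A\gamma+\gamma^{-1}\gamma'$. We use these gauge transformations freely.

A \emph{solution with monodromy} $g\in\sG$ is an expression $\Phi=t^\xi\gamma(t)$ with $e^{2\pi i\xi}=g$ and $\gamma\in\sG(\C((t)))$. Two such solutions differ by a gauge transformation. A \emph{$g$-twisted module} is a superspace with fields $\cY(v,t)$, involving complex powers of $t$ and powers of $\log t$, such that the fields $\cY(\Phi(t)v,t)$ form a $\Phi^{-1}\Phi'$-module. For $\Phi=t^\xi$, identity \eqref{eq:jacobi} is the twisted Jacobi identity of \cite{Ba,HY}.

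Twisted modules are assumed to be grading restricted: they are sums of generalized $L_0$-eigenspaces, and those with real part below any given bound have finite total dimension. The contragredient $M^*$ of a $g$-twisted module is $g^{-1}$-twisted \cite{Hu2}. For $k\in\sG$, the fields $\cY(k^{-1}v,t)$ define the \emph{conjugate} module $k\cdot M$, which is $kgk^{-1}$-twisted. Since $V$ is simple, the usual locality argument shows that
\begin{equation}\label{eq:nonzero}
\cY(v,t)w\neq0\qquad\text{whenever } v\neq0,\ w\neq0 .
\end{equation}

\section{The abelian categories of twisted modules}\label{sec:abelian}

\subsection{Standard modules}

We use a version of Li's $\Delta$-operator \cite{Li,AM4,Hu1}. The non-negative modes of the currents of $\varpi$ and $Q$ define an action $\pi$ of $\mathfrak b[[y]]$ on $\mathcal V_L$, in which $\mathfrak b\,y^n$ lowers the weight by $n$. It integrates to the jet group of $\sB$. For $A\in\mathfrak b\otimes R((t))$ and $j\in\Z$, let $M_j(A)$ be $M(j)\otimes R$ with the fields
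\[
Y_{M(j)}\bigl(\pi(P_A(t,y)^{-1})v,t\bigr).
\]
The commutator formula gives $\pi(\gamma(y))Y(u,z)\pi(\gamma(y))^{-1}=Y(\pi(\gamma(z+y))u,z)$. Together with $P_A(t,z+y)=P_A(t,z)P_A(t+z,y)$, this shows that $M_j(A)$ is an $A$-module. For $A=-\lambda\varpi/t$ it is the spectral flow of $M(j)$ to $M(j+\lambda)$.

Let $g\in\sB$, and let $x\in\C/\ell\Z$ satisfy ${\rm Ad}(g)Q=e^{-2\pi ix}Q$. Choose a $\sB$-valued solution $\Phi$ with monodromy $g$, and let $-\lambda$ be the residue of the $\varpi$-component of $A=\Phi^{-1}\Phi'$. Then $x-\lambda$ is an integer. We denote the $g$-twisted module corresponding to $M_{x-\lambda}(A)$ by $M(\sB,g,x)$.

\begin{lemma}
Up to isomorphism, $M(\sB,g,x)$ does not depend on $\Phi$.
\end{lemma}
\begin{proof}
Its fields are $Y_{M(j)}(\pi(\Phi(t+y)^{-1})v,t)$ with $j=x-\lambda$. Replace $\Phi$ by $\Phi\gamma$ with $\gamma\in\sB(\C((t)))$. If $\gamma=t^{-n\varpi}$, spectral flow compensates for the change of $\lambda$.

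If $\gamma$ lies in $\sT(\C[[t]])$ or $\sU(\C((t)))$, it acts on $M(j)$ through the charge grading and exponentials of modes of the two currents. For $\sU(\C((t)))$ the exponent is locally nilpotent, because it raises the charge by one and the weight by a bounded amount, while the lowest weight grows quadratically with the charge. By the commutator formula this action intertwines the two families of fields.
\end{proof}

For another Borel subgroup $\sB'=k\sB k^{-1}$ and $g\in\sB'$, we put $M(\sB',g,x)=k\cdot M(\sB,k^{-1}gk,x)$. We call these modules \emph{standard}, and we call the line in $\C^2$ fixed by $\sB'$ the \emph{framing}. For $g\in\sT$ we have $M(\sB,g,x)=M(x)$.

For $1\neq g\in\sU$ and $0\leq a\leq m$ put $N_a=M(\sB,g,a)$. Its $\ns$-action differs from that on $M(a)$ by terms that raise the charge, so the two modules have the same character and the same $\ns$-composition factors. Next put
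\begin{equation}\label{eq:kostant}
\kappa(\delta)=\begin{pmatrix}0&1\\ \delta/4&0\end{pmatrix},\qquad
k(\lambda)=\begin{pmatrix}1&0\\-\lambda/2&1\end{pmatrix},\qquad\text{so that}\quad
k(\lambda)(Q-\lambda\varpi)k(\lambda)^{-1}=\kappa(\lambda^2).
\end{equation}
Conjugating $M_a((Q-\lambda\varpi)/t)$ by $k(\lambda)$ gives a $\kappa(\lambda^2)/t$-module $\mathcal N_a$ over $\C[\lambda]$. For $a\geq1$ let $\tN_a=\mathcal N_a/\lambda^2\mathcal N_a$. This is a self-extension of $N_a$ for $g=e^{2\pi iQ}$, and we transport it to the other elements of $\sU\setminus\{1\}$ by conjugation. On its lowest weight space $L_0$ acts by $h(a+\lambda)$, which is a Jordan block of size two.

\subsection{Simple and projective modules}

\begin{lemma}\label{lem:bpz}
Let $W$ be one of the $W^\bullet$. Let $\cY$ be a logarithmic $\ns$-intertwining operator from $U(\ns)W\otimes K$ to $K'$, where $K$ and $K'^*$ are generated by $L_0$-stable spaces of singular vectors of generalized weights $h(x)$ and $h'$. For $v,v'$ in these spaces put $p_v=\langle v',\cY(W,t)v\rangle$ and $r_v=\langle v',\cY(G_{-1/2}W,t)v\rangle$. These functions determine $\cY$, and with $\theta=t\,d/dt$ they satisfy
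\begin{equation}\label{eq:bpz}
(\theta+\ell)r_v=0,\qquad (\theta^2+2m\theta)p_v=2\ell\,p_{L_0v}.
\end{equation}
Thus $r_v\neq0$ forces $h'=h(x)$, while $p_v\neq0$ forces the exponent $\pm x-m$ and $h'=h(x\pm\ell)$.
\end{lemma}
\begin{proof}
The Ward identities reduce all matrix elements to those of $G_{-1/2}^nW$ between singular vectors, and these are derivatives of $p$ and $r$. With the test function $z/(z-t)$, they replace $G_{-3/2}u$ by $-t^{-1}G_{-1/2}u$, and they show that the matrix element of $L_{-2}W$ is $t^{-2}(p_{L_0v}-\theta p_v)$. Now use \eqref{eq:null} and its image under $G_{-1/2}$, which is $(L_{-1}^2-2\ell L_{-2}+\ell G_{-3/2}G_{-1/2})W=0$.
\end{proof}

As an $\ns$-module, a twisted module $M$ decomposes according to linkage classes of Verma modules, by the argument of \cite{DGK}. Jordan blocks cause no difficulty, since the nilpotent part of $L_0$ vanishes on an extension between two non-isomorphic simple modules. So $M=\bigoplus M[x]$, where $x$ runs over $\C/\ell\Z$ modulo sign, and the composition factors of $M[x]$ have weights in $h(x+\ell\Z)$. Applying Lemma \ref{lem:bpz} to highest weight subquotients of $M$ and $M^*$, we see that the fields $W^\bullet$ preserve each $M[x]$. Hence this is a decomposition of twisted $V$-modules.

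Every $g\neq1$ is conjugate to an element of $\sT$ or $\sU$, so the next theorem covers all twisted sectors.

\begin{theorem}\label{thm:class}
\begin{enumerate}
\item Let $g=e^{-2\pi i\lambda\varpi}$ with $\lambda\notin\Z$. The category of $g$-twisted modules is semisimple. Its simple objects are the $\ell$ modules $M(x)$, $x\in(\lambda+\Z)/\ell\Z$.
\item Let $1\neq g\in\sU$. The simple $g$-twisted modules are $N_0,\dots,N_m$. The module $N_0$ is projective, and $P(N_a)=\tN_a$ for $a\geq1$. There are no other indecomposable modules.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $M$ be $g$-twisted. Fields of charge $k$ have exponents in $k\lambda+\Z$ and contain no logarithms. By \eqref{eq:nonzero} and Lemma \ref{lem:bpz} for $W^-$, every $\ns$-singular vector has weight $h(x)$ with $x\in\pm\lambda+\Z$. So $M$ is a direct sum of $\ns$-modules $K_x=K_{-x}$ with $x\notin\Z$, each freely generated by its lowest weight space $\Omega_x$. For $W^0$ the lemma gives $p=0$. Hence $W^0$ preserves $K_x$, and its action is determined by the zero mode $w$ of $\hW^0$ on $\Omega_x$.

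For $W^-$ we have $r=0$. The projection of $\cY(W^-,t)v$, $v\in\Omega_x$, to the lowest weight spaces is therefore
\[
t^{-x-m}p^-(v)+t^{x-m}p^+(v),\qquad p^{\mp}(v)\in\Omega_{x\mp\ell}.
\]
By \eqref{eq:bpz}, $p^\pm$ vanishes on the image of $L_0-h(x)$. By \eqref{eq:nonzero}, the map $(p^-,p^+)$ is then injective. Hence $L_0$ is scalar on $\Omega_x$.

Apply the Ward identity of $\hW^0$ with the test function $z^{\ell-1}/(z-t)$. It expresses $p^-(wv)$ through matrix elements of the vectors $\hW^0_{(n)}W^-$ with $n\geq-1$. These have charge $-1$ and weight at most $2\ell-\frac12<h(m+2\ell)$, so they are $\ns$-descendants of $W^-$. Thus $p^-(wv)=\omega(x)p^-(v)$, where $\omega(x)$ depends only on $x$. Taking $M=M(x)$ shows that $\omega(x)$ is the eigenvalue of $w$ on $|x\rangle$. Likewise $p^+(wv)=\omega(-x)p^+(v)$. The function $\omega$ is a polynomial, so by Theorem \ref{thm:AM}(2) it is a non-zero multiple of $\prod_{j=-m}^m(x-j)$.

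Note that $p^-\neq0$ requires $x\in\lambda+\Z$, and $p^+\neq0$ requires $-x\in\lambda+\Z$. It follows that, as a $V_0$-module, $M$ is a direct sum of modules $F(x)$ with $x\in\lambda+\Z$. These are simple, and they are pairwise non-isomorphic because $\omega(-x)=-\omega(x)\neq0$.

Let $v\in M$ be the lowest vector of such a summand. Let the fields of charge $k$ act on $M[\tau^{\pm1}]$ with an extra factor $\tau^k$, and consider the graded submodule of $M[\tau^{\pm1}]\oplus M(x)$ generated by $(v,|x\rangle)$. It is spanned by single modes applied to this vector, so its part of degree zero is $V_0\cdot(v,|x\rangle)\simeq F(x)$. By \eqref{eq:nonzero}, every non-zero graded submodule meets degree zero. Hence the projection to $M(x)$ is injective, and it is surjective by \eqref{eq:nonzero} again. Setting $\tau=1$ gives a homomorphism $M(x)\to M$ whose image contains $v$. Finally, a submodule of $M(x)$ is a sum of Fock modules, so $M(x)$ is simple.

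(2) We may take $A=Q/t$. Let $M=M[x]$ be a non-zero $A$-module, and let $\Omega$ be a generalized weight space whose weight has minimal real part. Let $o(v)\in{\rm End}\,\Omega$ be the zero mode of $Y_M(v,t)$, with $o(v)=0$ for odd $v$. The first equation of \eqref{eq:bpz} shows that $\cY(\hW^\bullet,t)=Y_M(t^{-Q}\hW^\bullet,t)$ has no logarithmic terms on $\Omega$. Hence
\[
o(\hW^0)=o(\hW^+)=0 .
\]
Taking residues in \eqref{eq:jacobi} gives, for even $u$,
\[
o\bigl(\Res_y\,y^{-n}Y((1+y)^{\wt u+Q}u,y)v\bigr)=
\begin{cases}o(u)o(v)&(n=1),\\0&(n=2).\end{cases}
\]
For odd $u$ the left side vanishes if we take $n=1$ and replace $\wt u$ by $\wt u-\frac12$. These are the defining relations of the Zhu algebra \cite{KW}, up to terms of higher charge and lower weight.

Let $O_k$ be the span of the $o(v)$ with $v$ of charge at least $k$. We claim that $O_1=0$ and $O_0=\C[L_0]$. Modulo $C_2(V)$, a monomial of non-negative charge in the strong generators is a power of $T$, or can be ordered so that it begins with an odd generator, with $\hW^0$ or with $\hW^+$. For a monomial of the second kind, and for an element of $C_2(V)$, the relations above express the zero mode through vectors of lower weight and no smaller charge. The claim follows by induction on the weight.

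Theorem \ref{thm:AM}(2) now gives $f_0(L_0)\in O_1=0$, and \eqref{eq:f1} gives $f_1(L_0)o(\hW^-)\in\C[L_0]$. Since $f_0$ and $f_1$ are coprime, $o(\hW^-)$ is a polynomial in $L_0$, and then so is every $o(v)$.

Thus $M=M[a]$ for some $0\leq a\leq m$, and every non-zero subquotient of $M$ has lowest weight $h(a)$. Taking the weight space of $h(a)$ is therefore an exact faithful functor to modules over $\C[L_0]/(L_0-h(a))^e$, where $e=1$ for $a=0$ and $e=2$ otherwise. It is full: the graph of an $L_0$-linear map generates a submodule of $M\oplus M'$ with that graph as its lowest weight space, and this submodule projects isomorphically to $M$. It is essentially surjective, as $N_a$ and $\tN_a$ show.
\end{proof}

In particular, for $g\neq1$ every simple $g$-twisted module is standard for every Borel subgroup containing $g$. All sectors are finite abelian categories.

Let $q=e^{2\pi i/\ell}$. A character $\chi$ of the central subalgebra $\C[E^\ell,F^\ell,K^{\pm\ell}]$ of $U_q(sl_2)$ determines a fibre $U_\chi$ and a conjugacy class $g_\chi$ in $\sG$, and every class occurs \cite{DK}.

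\begin{corollary}\label{cor:dk}
Up to parity change, the category of $g_\chi$-twisted $V$-modules is equivalent to the category of finite-dimensional $U_\chi$-modules.
\end{corollary}
\begin{proof}
For $g_\chi=1$ this is proved in \cite{Na1}. Otherwise $U_\chi$ is the algebra of $\ell\times\ell$ matrices over $\C[y]/(C_\ell(y)-\tau)$, where $C_\ell(z+z^{-1})=z^\ell+z^{-\ell}$ and $\tau$ is the trace of a lift of $g_\chi$ to $SL_2(\C)$ \cite{DK,BG}. For $\tau\neq\pm2$ the polynomial has $\ell$ simple roots. For $\tau=\pm2$ it has one simple root and $m$ double roots. This agrees with Theorem \ref{thm:class}.
\end{proof}

\subsection{Families of modules}

\begin{lemma}\label{lem:gen}
Let $A\in(-\lambda\varpi+\beta Q)/t+\mathfrak b\otimes R[[t]]$, where $\lambda,\beta\in R$ and $\lambda+n$ is invertible for all integers $n\geq1$. Then $M_j(A)$ is generated by $|j\rangle$ for every $j\geq0$.
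\end{lemma}
\begin{proof}
Grade $M(j)\otimes R$ by the untwisted weight. Each graded piece is free of finite rank. The regular part of $A$ changes a mode by terms of lower weight, and $\beta$ changes it by terms of higher charge. So it suffices to treat $A=-\lambda\varpi/t$ over $\C[\lambda][(\lambda+n)^{-1}\mid n\geq1]$.

By Nakayama's lemma in each graded piece, we must show that $|x\rangle$ generates $M(x)$ unless $x$ is a negative integer. For $x\notin\Z$ the module is simple. For integers $x\geq0$ we use
\begin{equation}\label{eq:lower}
\cY(W^-,t)|x\rangle=\pm t^{-x-m}\bigl(|x-\ell\rangle+O(t)\bigr)
\end{equation}
to reduce to $0\leq x<\ell$, and then apply \eqref{eq:lattice}.
\end{proof}

Let $\mathsf w\in\sG$ represent the non-trivial element of the Weyl group of $\sT$.

\begin{lemma}\label{lem:weyl}
If $j\in\Z\setminus\ell\Z$, then $M(j)$ and $\mathsf w\cdot M(j)$ are not isomorphic.
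\end{lemma}
\begin{proof}
An isomorphism would be unique up to a scalar, hence homogeneous for $\sT$. The function $k\mapsto h(j+k\ell)$ would then be invariant under a reflection of $\Z$. This forces $2j\in\ell\Z$.
\end{proof}

For an indecomposable projective module $P$, put $\rk P=1$ if $P$ is simple and $\rk P=2$ otherwise. Let $R_{\rm an}$ be the ring of functions of $\varepsilon$ holomorphic near a small closed disc around $0$. It is a principal ideal domain.

\begin{lemma}\label{lem:deform}
Let $P$ be an indecomposable projective $g$-twisted module, and let $\xi(\varepsilon)\in\mathfrak g$ be holomorphic with $e^{2\pi i\xi(0)}=g$. If $g=1$, assume that $\xi(0)=0$ and $\xi(\varepsilon)\in\C\varpi$. After replacing $\varepsilon$ by $\varepsilon^2$, there is a finitely generated $\xi/t$-module over $R_{\rm an}$ with fibre $P$ at $0$, whose fibres have length $\rk P$ wherever $e^{2\pi i\xi(\varepsilon)}$ is not unipotent.
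\end{lemma}
\begin{proof}
The eigenvalues of $\xi(\varepsilon^2)$ are holomorphic, so we can conjugate $\xi$ holomorphically to $-\lambda(\varepsilon)\varpi$, or to $Q-\lambda(\varepsilon)\varpi$ if $g\neq1$ is unipotent. If $P$ is simple, we take $M_0(\xi/t)$ or, for semisimple $g\neq1$, a suitable $M_j(\xi/t)$. If $P=\tN_a$, we regard $\mathcal N_a$ as a module over $\C[\lambda^2]$ and change the base. Lemma \ref{lem:gen} gives finite generation.

It remains to treat $g=1$ and $P=P(X)$, where $X$ is the simple quotient of $M(j)$ and $0<j<\ell$. Over $\C[\lambda][(\lambda+n)^{-1}\mid n\neq0]$ consider the two $-\lambda\varpi/t$-modules
\[
\cM^+=M_j(-\lambda\varpi/t),\qquad \cM^-=\mathsf w\cdot M_j(\lambda\varpi/t).
\]
Both map onto $X$. Their fibre product $\mathcal P$ over $X$ is finitely generated, and it agrees with $\cM^+\oplus\cM^-$ for $\lambda\neq0$. There is an exact sequence
\[
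0\to X\to\mathcal P/\lambda\mathcal P\to M(j)\times_X\mathsf w\cdot M(j)\to0 .
\]
By Lemma \ref{lem:weyl} the two extension classes on the right are linearly independent, so that module has simple top $X$.

Choose vectors $v^\pm\in\cM^\pm$, homogeneous for weight and charge, with the same non-zero image in $X$. Their $L_0$-eigenvalues have derivatives in $\pm j/\ell+\Z$ at $\lambda=0$, and these differ. So $L_0$ is not semisimple on $\mathcal P/\lambda\mathcal P$, and the sequence does not split. Thus $\mathcal P/\lambda\mathcal P$ has simple top $X$ and length four, and it equals $P(X)$.
\end{proof}

\begin{lemma}\label{lem:degen}
There are finitely generated $\varepsilon Q/t$-modules over $\C[\varepsilon]$ whose fibres at $\varepsilon\neq0$ are $N_a$ and $\tN_a$, and whose fibres at $0$ are $M(a)$ and $P(X_{\ell-2a})$, respectively.
\end{lemma}
\begin{proof}
The first is $M_a(\varepsilon Q/t)$. For the second, let the fields of charge $k$ act on $\tN_a\otimes\C[\varepsilon^{\pm1}]$ with an extra factor $\varepsilon^{-k}$. Take the submodule generated over $\C[\varepsilon]$ by an $L_0$-cyclic vector in the lowest weight space $\Omega$.

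Since $O_1=0$, its lowest weight space is $\Omega\otimes\C[\varepsilon]$. By strong finite generation, all its weight spaces are free of finite rank. So the fibre at $0$ has twice the character of $M(a)$, and hence length four. It is generated by one vector of weight $h(a)$, so its top is $X_{\ell-2a}$. Therefore it is $P(X_{\ell-2a})$.
\end{proof}

\section{Correlation functions}\label{sec:corr}

\subsection{Twisted three-point functions}

Let $(z_1,z_2,z_3)=(1,0,\infty)$, with local coordinates $z-1$, $z$ and $1/z$, and put $\mathcal O=\C[z^{\pm1},(z-1)^{-1}]$. An element $\sigma=v\otimes f$ of $V\otimes\mathcal O$ has the local expressions
\[
\sigma_1=f(1+t)v,\qquad\sigma_2=f(t)v,\qquad\sigma_3=-t^{-2}f(t^{-1})\,e^{t^{-1}L_1}(-t^2)^{L_0}v,
\]
where the last one uses the convention for contragredient modules. Let $A\in\mathfrak g\otimes R\otimes\mathcal O\,dz$ have local expansions $A_i(t)\,dt$, and let $\cM_i$ be an $A_i$-module. Let $H$ be the quotient of $\cM_1\otimes_R\cM_2\otimes_R\cM_3$ by the images of all operators
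\begin{equation}\label{eq:ward}
\sum_{i=1}^3\Res_t\,Y_{\cM_i}(\sigma_i(t),t),
\end{equation}
which act with Koszul signs. The formation of $H$ commutes with base change, and gauge transformations in $\sG(R\otimes\mathcal O)$ do not change it.

Fix paths from a base point to the $z_i$, so that local systems correspond to triples with $g_1g_2g_3=1$. For each such triple there is a multivalued $\sG$-valued function $\Phi$ whose branch at $z_i$ is a solution with monodromy $g_i$. It is unique up to right multiplication by $\sG(\mathcal O)$. So $g_i$-twisted modules $M_i$ determine a space $H$, by taking $A=\Phi^{-1}d\Phi$.

\begin{definition}
The elements of $H^*$ are the {\rm three-point functions} of $M_1,M_2,M_3$, and we put $\nu(M_1,M_2,M_3)=\dim H$. The {\rm fusion product} $M_1\boxtimes M_2$ is the $g_1g_2$-twisted module for which ${\rm Hom}(M_1\boxtimes M_2,N)$ is naturally isomorphic to the space of three-point functions of $M_1,M_2,N^*$.
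\end{definition}

For untwisted modules these are the $P(1)$-intertwining operators and the fusion product used in \cite{Na1}. In general, \eqref{eq:ward} is the residue form of the Ward identities for twisted intertwining operators; compare \cite{FS,Hu2}.

The next proof adapts the usual finiteness argument for conformal blocks \cite{AN} to the filtration used in \cite{Ar}.

\begin{proposition}\label{prop:finite}
If the $\cM_i$ are finitely generated, then $H$ is a finitely generated $R$-module.
\end{proposition}
\begin{proof}
Let $U\subset V$ be the span of the eight strong generators. It is $\sG$-stable and consists of quasi-primary vectors. Give each mode of a generator $u$ the degree $\wt u$. Filter $\cM_i$ by the total degree of the monomials applied to a finite generating set, and filter $V$ in the same way starting from the vacuum. On $V$, the modes $u_{(n)}$ with $n\geq0$ raise the filtration by less than $\wt u$, and a vector of weight $w$ in $C_2(V)$ has degree less than $w$ \cite{Ar}.

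Since $P_A=1+O(y)$, the twist in \eqref{eq:jacobi} adds to a term $u_{(n)}v$ only terms $u'_{(n')}v$ with $u'\in U$, $\wt u'=\wt u$ and $n'>n$. So the usual induction applies. It shows that the modes of a vector of degree at most $w$ raise the filtration of $\cM_i$ by at most $w$, that the modes of $U$ supercommute on ${\rm gr}\,\cM_i$, and that the field of $u_{(-1)}^k|0\rangle$, with $|0\rangle$ the vacuum here, has symbol $u(t)^k$. By $C_2$-cofiniteness, $u(t)^k=0$ on ${\rm gr}\,\cM_i$ for large $k$.

Let $\Lambda$ be the supercommutative $R$-algebra generated by the modes of $U$ on the tensor product of the three ${\rm gr}\,\cM_i$, which is a finitely generated $\Lambda$-module. The modes $u_{(n)}$ vanish in $\Lambda$ for $n\geq n_0$, say. Each $u(t)$ is a nilpotent Laurent series, so all its coefficients are nilpotent.

The image of $U\otimes\mathcal O$ in $\bigoplus_iU((t))/t^{n_0}U[[t]]$ has finite codimension. Hence the quotient of $\Lambda$ by the symbols of \eqref{eq:ward} is generated by finitely many nilpotent elements, and it is finite over $R$. So ${\rm gr}\,H$ is finitely generated over $R$, and therefore so is $H$.
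\end{proof}

Thus $\nu$ is finite. Since $H$ is right exact in each module and the sectors are finite categories, fusion products exist and are right exact. The function $\nu$ is subadditive on short exact sequences, and it does not increase when a module is replaced by a quotient. For a simple module $S$,
\begin{equation}\label{eq:mult}
\dim{\rm Hom}(M_1\boxtimes M_2,S)=\nu(M_1,M_2,S^*),\qquad [M_1\boxtimes M_2:S]=\nu(M_1,M_2,P(S^*)).
\end{equation}

Proposition \ref{prop:finite} also shows that $\nu$ is upper semicontinuous in finitely generated families. This includes families of $\xi_i(\varepsilon)/t$-modules over $R_{\rm an}$ with $\prod_ie^{2\pi i\xi_i(\varepsilon)}=1$. Indeed, lift the monodromy to $GL_2(\C)$ and extend the flat bundle across $z_i$ by the frame $t^{\xi_i}$. The resulting bundle is algebraic over $R_{\rm an}$ by relative GAGA. It is trivial on the affine line, because finitely generated projective modules over $R_{\rm an}[z]$ are free \cite{Se}. A trivialization gives the required connection $A$.

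\subsection{Schlesinger transformations}

\begin{theorem}\label{thm:key}
Let $g_1g_2g_3=1$, and let $M_i=M(\sB_i,g_i,x_i)$ be standard modules with framings $L_i$. Unless $L_1=L_2=L_3$, we have $\nu(M_1,M_2,M_3)=1$.
\end{theorem}

\begin{proof}
Call a line \emph{invariant} if all $g_i$ fix it. Call the triple \emph{split} if two framings coincide and the third is invariant. In that case both lines are invariant.

\emph{Step 1: one algebraic family.} Fix three distinct Borel subalgebras $\mathfrak b_i$. A triple $\xi_i\in\mathfrak b_i$ with $\sum\xi_i=0$ is determined by its Cartan components $-\lambda_i\varpi$, and these are arbitrary. Let $A$ be the Fuchsian connection with residues $\xi_i$, over
\[
R=\C[\lambda_1,\lambda_2,\lambda_3]\bigl[(\lambda_i+n)^{-1}\bigm|n\geq1\bigr].
\]
At $z_i$, conjugate $\mathfrak b_i$ to $\mathfrak b$. There is a unique gauge transformation $\exp(\sum_{n\geq1}y_nt^nE_{21})$ that makes $A_i$ take values in $\mathfrak b$, because the condition expresses $(\lambda_i+n)y_n$ through the earlier coefficients. Apply the construction $M_0(\cdot)$ to the three resulting connections. By Lemma \ref{lem:gen} and Proposition \ref{prop:finite} we obtain a finitely generated $R$-module $H$. Let $\rho$ be its generic rank. Its fibres have dimension $\rho$ outside an algebraic hypersurface.

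\emph{Step 2: a triple that is not split has $\nu=\rho$.} In a basis adapted to $L_i$, write $g_i=e^{2\pi i\xi_i^0}$ with $\xi_i^0=-\lambda_i^0\varpi+\beta_iQ$, taking $\xi^0_i=0$ if $g_i=1$. Add a scalar to one $\xi_i^0$ if this is needed to lift the local system to $GL_2(\C)$. For $n\in\Z_{\geq0}^3$, extend the flat bundle to a bundle $E_n$ on the sphere by the frames $t^{\xi_i^0}{\rm diag}(t^{-n_i},1)$. Its connection is logarithmic, with $\lambda_i=\lambda_i^0+n_i$. Its residue at $z_i$ preserves the line $\bar L_i$ that $L_i$ defines in the fibre.

We use a degree estimate familiar from the Riemann--Hilbert problem \cite{AB}. For a line subbundle $F\subset E_n$ put $\delta(F)=\deg E_n-2\deg F$, and let $\Delta$ be the set of points $z_i$ at which the fibre of $F$ differs from $\bar L_i$. If the connection does not preserve $F$, it induces a non-zero map $F\to(E_n/F)\otimes\Omega^1(\Delta)$. Hence
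\begin{equation}\label{eq:stable}
\delta(F)+|\Delta|\geq2 .
\end{equation}
If the connection preserves $F$, then $F$ comes from an invariant line, and
\[
\delta(F)=\sum_{L_i\neq F}n_i-\sum_{L_i=F}n_i+O(1).
\]
The error is bounded uniformly in $F$ and $n$: there are at most two invariant lines unless all $g_i=1$, and then the error is zero.

Since the triple is not split, these linear forms are all positive at one point of $\mathbb R_{>0}^3$. We take $(1,1,1)$ if the framings are distinct, and a permutation of $(1,1,3)$ otherwise. So $\delta(F)\geq2$ for every preserved $F$, for all large $n$ in an open cone.

Take such an $n$ with $\deg E_n$ even and $\lambda_i^0+n_i\equiv x_i$ modulo $\ell$. As $\ell$ is odd, these conditions define a coset of a sublattice of finite index. If $E_n$ were not projectively trivial, some $F$ would have $\delta(F)\leq-2$. If it were trivial and two of the $\bar L_i$ coincided, some $F$ would have $\delta(F)=0$ and $|\Delta|\leq1$. Both possibilities contradict the estimates above.

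Hence $E_n$ is projectively isomorphic to the member of the family in Step 1 at $\lambda=\lambda^0+n$. By uniqueness, the formal reductions chosen there are the framings $L_i$. So the three modules at this point are the $M_i$, and the fibre of $H$ has dimension $\nu(M_1,M_2,M_3)$. These points are Zariski dense in $\C^3$, so $\nu(M_1,M_2,M_3)=\rho$.

\emph{Step 3: $\rho=1$.} Apply Step 2 to $g_i=1$, $x_i=0$ and three distinct framings. All three modules are $X_\ell$, and $\nu(X_\ell,X_\ell,X_\ell)=1$ by \eqref{eq:K} and \eqref{eq:mult}.

\emph{Step 4: split triples.} The argument is the same for any numbering, so let $g_i\in\sT$, let $\sB_1=\sB_2=\sB$, and let $\sB_3$ be the opposite Borel subgroup. Consider the connection with residues $-\lambda_1\varpi$, $-\lambda_2\varpi$, $\lambda_3\varpi$, where $\lambda_3=\lambda_1+\lambda_2$, and invert all $\lambda_i+n$ with $n\geq1$. Insert the families
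\[
M(\lambda_1),\qquad M(\lambda_2),\qquad\mathsf w\cdot M(j+\lambda_3),
\]
where $j\geq0$ and $j\equiv x_3-x_1-x_2$. They are finitely generated. Our triple occurs at the Zariski dense set of points $(\lambda_1,\lambda_2)\in(x_1,x_2)+\ell\Z_{\gg0}^2$. So $\nu$ is the generic rank of this family. It is at most the value at $\lambda_1=\lambda_2=0$, which is $\nu(X_\ell,X_\ell,\mathsf w\cdot M(j))=1$ by \eqref{eq:K}.

At a general point of the family all $g_i$ differ from $1$. Deform such a triple to $(g_1e^{\varepsilon Q},e^{-\varepsilon Q}g_2,g_3)$ by conjugating the first two modules with elements of $\sU$. For $\varepsilon\neq0$ the new triple is not split, so it has $\nu=1$. By semicontinuity the generic rank is at least $1$.
\end{proof}

If some $g_i$ is not unipotent, it lies in two Borel subgroups, and we can choose its framing to satisfy the hypothesis. This gives the following.

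\begin{corollary}\label{cor:key}
Suppose that $g_1,g_2,g_3$ differ from $1$ and do not lie in a common conjugate of $\sU$. Then $\nu(S_1,S_2,S_3)=1$ for all simple modules $S_i$.
\end{corollary}

\subsection{Selection rules}

\begin{lemma}\label{lem:window}
Let $x,y\notin\Z$ with $x+y\in\Z$. Then $\nu(X_s,M(x),M(y))$ is $1$ if $x+y\in D_s$, and $0$ otherwise. The same holds for any order of the three modules.
\end{lemma}
\begin{proof}
Put $d=x+y$. The family $X_s$, $M(\lambda)$, $M(d-\lambda)$ is finitely generated after inverting $\lambda+n$ for all $n\neq0$. Our triple occurs at all points of $x+\ell\Z$, so $\nu$ is at most its value at $\lambda=0$. By \eqref{eq:K}, that value is $1$ for $d\in D_s$ and $0$ otherwise.

Now $X_s$ and $X_{\ell-s}$, with $X_0=0$, are the composition factors of a standard module whose framing is not that of $\sB$. By Theorem \ref{thm:key} and subadditivity, their two values of $\nu$ add up to at least $1$. Since $D_s$ and $D_{\ell-s}$ are complementary, the upper bounds are attained.
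\end{proof}

If $2x\notin\Z$, Theorem \ref{thm:class} and a comparison of weights give an isomorphism
\begin{equation}\label{eq:reflect}
\mathsf w\cdot M(x)\simeq M(-x),\qquad F(x+k\ell)\to F(-x-k\ell).
\end{equation}

\begin{lemma}\label{lem:range}
Let $2x_i\notin\Z$ and $x_1+x_2+x_3\in\Z$. If a three-point function $\varphi$ of the $M(x_i)$ is non-zero on $F(x_1)\otimes F(x_2)\otimes F(x_3)$, then $|x_1+x_2+x_3|\leq m$.
\end{lemma}
\begin{proof}
Suppose that $\sum x_i\leq-m-1$. The $F(x_i)$ are Verma modules, so it suffices to show that $\varphi$ vanishes on $|x_1\rangle\otimes|x_2\rangle\otimes|x_3\rangle$ and on $G_{-1/2}|x_1\rangle\otimes|x_2\rangle\otimes|x_3\rangle$.

Apply \eqref{eq:ward} to $|x_1+\ell\rangle\otimes|x_2\rangle\otimes|x_3\rangle$, using the field $W^-$ and the multivalued test function
\[
(z-1)^{x_1+\ell+m-1}z^{x_2+m}.
\]
The local expression at $\infty$ has order $-x_1-x_2-1\geq x_3+m$. By \eqref{eq:lower}, only $z_1$ contributes, and it gives the first vector.

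The field $\hW^-$ satisfies \eqref{eq:lower} with $|x-\ell\rangle$ replaced by a non-zero multiple of $G_{-1/2}|x-\ell\rangle$, and its order at $\infty$ is larger by one. It gives the second vector. The case $\sum x_i\geq m+1$ follows from \eqref{eq:reflect}.
\end{proof}

\section{Fusion products of twisted modules}\label{sec:fusion}

\subsection{Exactness and projectivity}

Suppose that $g_i=e^{2\pi ie_iQ}\in\sU$, so that $\sum e_i=0$. For a simple or indecomposable projective module $M$ in one of these sectors, define an untwisted module $M^\circ$ by
\[
N_a^\circ=M(a),\qquad\tN_a^\circ=P(X_{\ell-2a}),\qquad M^\circ=M\quad\text{if $M$ is untwisted}.
\]
Rescaling all $e_i$ by $\varepsilon\neq0$ is a conjugation and does not change $\nu$. So Lemma \ref{lem:degen} and semicontinuity give
\begin{equation}\label{eq:degen}
\nu(M_1,M_2,M_3)\leq\nu(M_1^\circ,M_2^\circ,M_3^\circ).
\end{equation}

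\begin{proposition}\label{prop:additive}
If one of three twisted modules is projective, then $\nu$ is additive on short exact sequences in each of the other two. In that case \eqref{eq:degen} is an equality.
\end{proposition}
\begin{proof}
For untwisted modules this follows from rigidity. So assume that at most one $g_i$ equals $1$. The argument treats the three points alike, so let $M_3$ be indecomposable and projective.

We first bound $\nu(M_1,M_2,M_3)$ from above for simple $M_1,M_2$. If the $g_i$ lie in a conjugate of $\sU$, we use \eqref{eq:degen}. Otherwise we use Corollary \ref{cor:key} or Lemma \ref{lem:window}, summed over the composition factors of $M_3$. Let $\bar\nu(M_1,M_2)$ be the biadditive extension of this bound. By subadditivity, $\nu\leq\bar\nu$ for all $M_1,M_2$.

If $M_1$ and $M_2$ are also indecomposable and projective, then $\bar\nu=\prod_i\rk M_i$ in each case. Indeed, a twisted projective module $P$ has length $\rk P$, and an untwisted one has class $\rk P\cdot[M(j)]$ for some $j$. So the assertion follows from \eqref{eq:K} and from the fact that $D_s$ and $D_{\ell-s}$ are complementary.

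For such a triple, deform the $g_i$ holomorphically, keeping their product equal to $1$, so that none is unipotent for $\varepsilon\neq0$. If some $g_i=1$, keep $g_i(\varepsilon)$ in $\sT$. This is possible because two of the three deformations can be chosen independently. Lemma \ref{lem:deform}, Corollary \ref{cor:key} and semicontinuity give $\nu\geq\prod_i\rk M_i$. Thus $\nu=\bar\nu$ on projective modules.

Finally, if $0\to K\to P\to M\to0$ is exact and $\nu(P)=\bar\nu(P)$ in one variable, then
\[
\bar\nu(P)=\nu(P)\leq\nu(K)+\nu(M)\leq\bar\nu(K)+\bar\nu(M)=\bar\nu(P).
\]
So $\nu(M)=\bar\nu(M)$. Applying this to the two variables in turn gives $\nu=\bar\nu$.
\end{proof}

\begin{theorem}\label{thm:exact}
For all $g,h\in\sG$, the fusion product of $g$-twisted and $h$-twisted modules is exact in each variable. If $M$ or $N$ is projective, so is $M\boxtimes N$.
\end{theorem}
\begin{proof}
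By Proposition \ref{prop:additive} and \eqref{eq:mult}, the length of $M\boxtimes N$ is additive in each variable. A right exact functor with this property is exact. If $M$ or $N$ is projective, the dimension of ${\rm Hom}(M\boxtimes N,-)$ is additive, so this left exact functor is exact.
\end{proof}

\subsection{The unipotent sectors}

Let all $g_i$ lie in $\sU$. Proposition \ref{prop:additive} and \eqref{eq:K} give the following values, for $c\geq1$ and any order of the modules:
\begin{equation}\label{eq:values}
\begin{aligned}
&\nu(N_a,N_b,P)=\rk P\quad\text{for every indecomposable projective }P,\\
&\nu(X_s,N_a,\tN_c)=|\{c,-c\}\cap(a+D_s)|,\qquad \nu(X_s,N_a,N_0)=|\{0\}\cap(a+D_s)| .
\end{aligned}
\end{equation}
Since $X_s$ is a quotient of a standard module for the opposite Borel subgroup, Theorem \ref{thm:key} also gives
\begin{equation}\label{eq:one}
\nu(X_s,N_a,N_b)\leq1,\qquad\nu(X_s,M(a),M(b))\leq1 .
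\end{equation}

\begin{definition}
A triple $(a,b,c)$ in $\{0,\dots,m\}^3$ is {\rm admissible} if
\[
a+b+c>m,\qquad a+b-c\leq m,\qquad a-b+c\leq m,\qquad -a+b+c\leq m .
\]
\end{definition}

For the odd numbers $\ell-2a$, $\ell-2b$, $\ell-2c$, this is the fusion rule of $\widehat{sl}_2$ at level $\ell-2$. The set $D_{\ell-2c}$ consists of the classes of the integers $d$ with $|d|\leq m-c$. So $(a,b,c)$ is admissible if and only if exactly one of $a+b$ and $a-b$ lies in $D_{\ell-2c}$.

\begin{proposition}\label{prop:verlinde}
Let $g_1,g_2,g_3\in\sU\setminus\{1\}$. Then $\nu(N_{a_1},N_{a_2},N_{a_3})$ is $2$ if $(a_1,a_2,a_3)$ is admissible, and $1$ otherwise.
\end{proposition}
\begin{proof}
If some $a_i=0$, the triple is not admissible and \eqref{eq:values} applies. Otherwise $N_{a_3}$ occur twice in the composition series of $N_{a_1}\boxtimes N_{a_2}$, and it is the only simple module in its block. So $\nu$ is $1$ or $2$.

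Suppose that the triple is not admissible. By \eqref{eq:degen},
\[
\nu\leq\sum_{s\in\{2a_3,\ \ell-2a_3\}}\nu(M(a_1),M(a_2),X_s),
\]
and each term is at most $1$ by \eqref{eq:one}. For one of the two values of $s$, the set $D_s$ contains neither $a_1+a_2$ nor $a_1-a_2$. That term is at most $\nu(M(a_1),P(X_{\ell-2a_2}),X_s)$, which vanishes by \eqref{eq:K}. Hence $\nu=1$.

Now let the triple be admissible. We approach it along four lines of semisimple triples. Let $Z\subset\C^3$ be the union of the lines $\tau_i=\eta_i\tau$, where
\[
\eta\in\{(1,1,1),\ (1,-1,-1),\ (-1,1,-1),\ (-1,-1,1)\}.
\]
These four vectors sum to zero. On $Z$ the functions $\tau_i^2$ coincide; put $\kappa=\kappa(\tau_i^2)$ as in \eqref{eq:kostant}. Write $g_i=e^{2\pi ie_iQ}$ and take the Fuchsian connection with residues $e_i\kappa$. Its expansion at $z_i$ is equivalent to $e_i\kappa/t$ by a gauge transformation commuting with $\kappa$. At $z_i$ insert the conjugate by $k(\tau_i)$ of $M_{a_i}(e_i(Q-\tau_i\varpi)/t)$. After inverting $e_i\tau_i+n$ for $n\geq1$, we get a finitely generated module $H$ whose fibre at the origin has dimension $\nu$.

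Let $\varpi$ act on $M(a_i)$ as the charge operator. Then $Q-\tau_i\varpi$ is an operator on the $i$-th module whose commutator with the field of $v$ is the field of $\kappa v$. Since $\kappa$ commutes with the connection, the sum $D$ of these three operators acts on $H$.

Consider a general point of the line $\eta$, and conjugate $\kappa$ to $-\tau\varpi$. By \eqref{eq:reflect}, the $i$-th module becomes $M(\eta_ia_i+e_i\tau)$, and its operator becomes $-\tau$ times the charge. The fibre of $H$ is non-zero by Corollary \ref{cor:key}. By Lemma \ref{lem:range}, $D$ acts on it by $-\tau k_\eta$, where $k_\eta$ is the unique integer with
\[
|\eta_1a_1+\eta_2a_2+\eta_3a_3+\ell k_\eta|\leq m .
\]
Admissibility means that $k_\eta=-1$ for $\eta=(1,1,1)$ and that $k_\eta=0$ for the other three vectors.

If $\nu$ were $1$, then $H$ would be cyclic near the origin, and $D$ would be multiplication by a regular function $f$. Extend $f$ to a neighbourhood of the origin in $\C^3$. Then $df_0(\eta)=-k_\eta$ for each $\eta$, and hence $\sum_\eta k_\eta=0$. This contradiction shows that $\nu=2$.
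\end{proof}

\subsection{Fusion rules}

For $g\neq1$ let $\mathbf P_g$ be the direct sum of all indecomposable projective $g$-twisted modules, each taken once. For $d\in\Z/\ell\Z$ put
\[
\mathbf P(d)=\bigoplus_{1\leq s\leq\ell,\ d\in D_s}P(X_s).
\]
Up to conjugation and the order of the factors, the following theorem covers all pairs $(g,h)\neq(1,1)$. The first factor is $g$-twisted and the second is $h$-twisted.

\begin{theorem}\label{thm:fusion}
\begin{enumerate}
\item Suppose that $g,h,gh\neq1$ and that $g,h$ do not lie in a common conjugate of $\sU$. Then $S\boxtimes S'\simeq\mathbf P_{gh}$ for all simple modules $S,S'$.
\item For $x,y\notin\Z$ with $x+y\in\Z$,
\[
X_s\boxtimes M(x)\simeq\bigoplus_{d\in D_s}M(x+d),\qquad M(x)\boxtimes M(y)\simeq\mathbf P(x+y).
\]
\item Let $g,h\in\sU$ and $0\leq a,b\leq m$.
\begin{enumerate}
\item If $g=1$ and $h\neq1$, then $X_s\boxtimes N_a\simeq\bigoplus_{c=0}^mE_c$. Here $E_c$ is $0$, $N_c$ or $\tN_c$ according as $\{c,-c\}\cap(a+D_s)$ has $0$, $1$ or $2$ elements.
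\item If $g,h,gh\neq1$, then $N_a\boxtimes N_b\simeq N_0\oplus\bigoplus_{c=1}^mE_c$. Here $E_c=N_c\oplus N_c$ if $(a,b,c)$ is admissible, and $E_c=\tN_c$ otherwise.
\item If $g=h^{-1}\neq1$, then $N_a\boxtimes N_b\simeq X_\ell\oplus\bigoplus_{c=1}^mE_c$. Here $E_c=M(c)\oplus M(-c)$ if $(a,b,c)$ is admissible. Otherwise $E_c=P(X_s)$, where $s\in\{2c,\ell-2c\}$ is determined by $a+b\in D_s$. Moreover, for $a\geq1$,
\[
\tN_a\boxtimes N_b\simeq\mathbf P(a+b)\oplus\mathbf P(a-b),
\]
and for $a,b\geq1$ the product $\tN_a\boxtimes\tN_b$ is the sum of two copies of this module.
\end{enumerate}
\item If $gh\neq1$ and $M$ or $N$ is projective, then $M\boxtimes N$ is the unique projective module of class $\sum[S\boxtimes S']$, where $S$ and $S'$ run over the composition factors of $M$ and $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use \eqref{eq:mult} throughout. Our formulas for $\nu$ hold for any order of the three modules, so the order of the factors does not affect the answers.

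(1) By Corollary \ref{cor:key}, the product has the same top as $\mathbf P_{gh}$. By Proposition \ref{prop:additive}, it has the same length.

(2) Both products are projective by Theorem \ref{thm:exact}. Lemma \ref{lem:window} gives their tops, since $M(x)^*=M(-x)$.

(3a) The length of the summand in the block of $N_c$ is given by \eqref{eq:values}. By \eqref{eq:one}, its top is simple or zero.

(3b) For $c\geq1$ this summand has length two by \eqref{eq:values}, and Proposition \ref{prop:verlinde} gives its top. The module $N_0$ occurs once.

(3c) By \eqref{eq:values}, $X_\ell$ occurs once and every other $X_s$ occurs twice. By (3a), $X_s$ occurs in the top exactly when $D_s$ contains $a+b$ or $a-b$, and then it occurs once. If $(a,b,c)$ is not admissible, the summand $E_c$ with composition factors $X_{2c}$ and $X_{\ell-2c}$ thus has simple top $X_s$ and length four. So it is $P(X_s)$.

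If the triple is admissible, $E_c$ has top $X_{2c}\oplus X_{\ell-2c}$. It has no projective summand, so the square of its radical is zero, because projective modules are injective. The images of the two projective covers then decompose $E_c$ into two non-split extensions of length two, with different tops. Conjugation by $\sU$ fixes $g$, $h$, $N_a$ and $N_b$, so it fixes the isomorphism classes of these two extensions.

By Theorem \ref{thm:Na}, the non-split extensions with a given top form a projective line, on which $\sG$ acts by projective transformations. The action is non-trivial by Lemma \ref{lem:weyl}, hence faithful. The group $\sB$ fixes the point $M(\pm c)$. Therefore $\sU=[\sB,\sB]$ acts by non-trivial unipotent transformations and has no other fixed point. So $E_c=M(c)\oplus M(-c)$.

The product $\tN_a\boxtimes N_b$ is projective. By \eqref{eq:values}, the multiplicity of $X_s$ in its top is the number of signs with $a\pm b\in D_s$. The last assertion follows by exactness.

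(4) Apply Theorem \ref{thm:exact}. By Theorem \ref{thm:class}, a projective module in a twisted sector is determined by its class.
\end{proof}

\subsection{Fusion rings}

Let $K_g$ be the Grothendieck group of the $g$-twisted sector, and let $[\mathbf P_1]\in K_1$ be the common class of the modules $\mathbf P(d)$. For every $g$ and every Borel subgroup $\sB'\ni g$, the class $[\mathbf P_g]$ is the sum of the classes of the $\ell$ standard modules $M(\sB',g,x)$.

\begin{corollary}
The fusion product makes $\bigoplus_{g\in\sG}K_g$ an associative $\sG$-graded ring. For all standard modules,
\[
[X_s]\,[M(\sB',g,x)]=\sum_{d\in D_s}[M(\sB',g,x+d)],\qquad
[M(\sB',g,x)]\,[M(\sB'',h,y)]=[\mathbf P_{gh}].
\]
The Grothendieck ring $K_1$ of \cite{Na1} is a central subring.
\end{corollary}
\begin{proof}
The product is well defined by Theorem \ref{thm:exact}. The formulas and the centrality of $K_1$ follow from Theorem \ref{thm:fusion} and \eqref{eq:K}.

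The classes of the $X_s$ and of the standard modules span the group. A triple product with at least two standard factors equals $\ell[\mathbf P_k]$ or $s[\mathbf P_k]$, where $k$ is the product of the three twists, for either bracketing. If at most one factor is standard, associativity holds because $[X_s]\mapsto\sum_{d\in D_s}[d]$ is a ring homomorphism from $K_1$ to the group ring of $\Z/\ell\Z$.
\end{proof}

\end{document}
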